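\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\ep}{\varepsilon}

\title[Submonoids of the continuous Hecke monoid]{On the one-parameter submonoids of the continuous Hecke monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Demazure product of permutations extends to permutons and makes them a monoid. The Gaussian copulas form a one-parameter submonoid containing the uniform permuton. Presniakov and Tiskin asked whether there is another one, and whether the Mallows permutons form a geodesic. In this paper we answer both questions affirmatively. We classify all one-parameter submonoids through the uniform permuton, with no regularity assumption. They correspond to the separately concave functions on the square which vanish on the boundary, are invariant under a quarter turn, and have uniformly distributed values. As an application of the method, we show that the Mallows permutons form a geodesic, but not a one-parameter submonoid.
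\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Permutons were introduced in \cite{HKMRS} as limits of large permutations. They describe the large-scale behaviour of the oriented swap process \cite{AHR}, of random pipe dreams \cite{MPPY}, and of more general random products in Hecke algebras \cite{D25,Tik26}. Several of these models take place in the Hecke monoid, that is, the symmetric group with the Demazure product.

Tiskin \cite{T15} showed that the Demazure product is the min-plus product of rank matrices. This formula makes sense for permutons, where it was studied by Defant \cite{D25}. We identify a permuton $\mu$ with its rank function $r(x,y)=\mu([0,x]\times[y,1])$, and the product is
\[
(r\boxdot r')(x,y)=\min_{0\le z\le 1}\bigl(r(x,z)+r'(z,y)\bigr).
\]
The diagonal permuton $M$ is the unit, the antidiagonal permuton $W$ is absorbing, and the uniform permuton $\Pi$ satisfies $\Pi\boxdot\Pi=W$.

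Presniakov and Tiskin \cite{PT} studied geodesics in this continuous Hecke monoid, which are the analogues of reduced words. The Gaussian copulas form a one-parameter submonoid joining $M$ and $W$ through $\Pi$, and by \cite[Theorem 6.2]{PT} their projection construction gives no other. Among their open questions, they ask whether any other such submonoid exists. They suggest the Mallows permutons of Starr \cite{S09} as a candidate, and leave open whether these even form a geodesic.

Our purpose here is to determine all one-parameter submonoids through $\Pi$, and to settle the case of the Mallows permutons. We call a continuous function $f$ on $[0,1]^2$ a \emph{flux} if it vanishes on the boundary and is concave in the second variable. For $t>0$ put
\begin{equation}\label{eq:intro}
r^f_t(x,y)=\inf_\gamma\int_0^t\max_{0\le p\le1}\bigl(f(\gamma(\tau),p)-p\dot\gamma(\tau)\bigr)\,d\tau,
\end{equation}
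where $\gamma$ runs over the Lipschitz paths in $[0,1]$ from $x$ to $y$. Put $r_0^f=M$. Our first result is the classification.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro1}
The map $f\mapsto(r_t^f)_{t\ge0}$ is a bijection from the set of fluxes satisfying
\[
f(1-p,z)=f(z,p),\qquad \operatorname{area}\{f\ge c\}=1-4c\quad(0\le c\le\tfrac14)
\]
onto the set of one-parameter submonoids $(r_t)_{t\ge0}$ with $r_1=\Pi$. For $0\le t\le 2$, each of these submonoids is a geodesic from $M$ to $W$.
\end{theorem}

For instance, $f(z,p)=\min\{z(1-z),p(1-p)\}$ gives a submonoid which is not the Gaussian one. There are also examples with smooth flux in the open square, depending on arbitrarily many parameters. The Gaussian submonoid is the only one whose flux is a product of two functions of one variable (see \S\ref{sec:examples}).

Formula \eqref{eq:intro} is the classical Lax--Oleinik formula. Lions and Nisio \cite{LN82} identified monotone semigroups with Hamilton--Jacobi semigroups under an assumption on the generator. Here nothing is assumed, not even continuity in $t$: the generator exists because the submonoid commutes with $\Pi$. The two conditions on $f$ are best understood through the relation between convex variational problems and monotone twist maps \cite{M86}. For smooth $f$, they say that the Hamiltonian flow of $f$ rotates the square by a quarter turn in unit time. Since $f$ need not be smooth, we do not use the flow. We compare areas cut out by the level sets of $f$, and count inversions.

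Allowing the flux to depend on time, we obtain our second result.

\begin{theorem}[Theorem \ref{thm:mallows}]\label{thm:intro2}
The Mallows permutons form a geodesic from $M$ to $W$. No reparametrization of this path is a one-parameter submonoid.
\end{theorem}

We do not consider whether the particular singular root of $\Pi$ constructed in \cite{PT} lies on one of these submonoids, nor the question in \cite{PT} about random sorting networks.

The paper is organized as follows. In Section \ref{sec:monoid} we recall the monoid and its length function. In Section \ref{sec:flux} we construct permutons from a flux and bound their length. In Section \ref{sec:turn} we study fluxes invariant under the quarter turn, and show that those in Theorem \ref{thm:intro1} reach $\Pi$ at time one. In Section \ref{sec:class} we prove the converse and give examples. In Section \ref{sec:mallows} we treat the Mallows permutons.

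\section*{Notations}
We write $I=[0,1]$ and $v_\pm=\max(\pm v,0)$. The area of $E\subset I^2$ is $|E|$, the integral over $I^2$ with respect to area is $\iint$, and $\|\cdot\|$ is the supremum norm. The counterclockwise quarter turn of $I^2$ is
\[
R(z,p)=(1-p,z).
\]
The three distinguished rank functions are
\[
M(x,y)=(x-y)_+,\qquad \Pi(x,y)=x(1-y),\qquad W(x,y)=\min(x,1-y).
\]

\section{The continuous Hecke monoid}\label{sec:monoid}
In this section we fix the definitions and record two properties of the length.

\subsection{The definition of the product}
A \emph{permuton} is a probability measure on $I^2$ with uniform marginals. A function $r$ on $I^2$ is the rank function of a permuton $\mu_r$ if and only if it agrees with $M$ on $\partial I^2$ and satisfies the Monge inequality
\begin{equation}\label{eq:monge}
r(x,y)+r(x',y')\le r(x,y')+r(x',y),\qquad x\le x',\ y\le y'.
\end{equation}
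Such a function is $1$-Lipschitz in each variable, nondecreasing in $x$, nonincreasing in $y$, and satisfies $M\le r\le W$. Rank functions form a monoid under $\boxdot$ with unit $M$ \cite{D25,PT}. Directly from the definition, $\Pi\boxdot\Pi=W$, and
\begin{equation}\label{eq:basic}
r\boxdot r'\ge r,\qquad \|r\boxdot r'-\rho\boxdot\rho'\|\le\|r-\rho\|+\|r'-\rho'\|.
\end{equation}

\subsection{The length function}
The \emph{length} $\ell(r)=2\int r\,d\mu_r$ is the probability that two independent points with law $\mu_r$ form an inversion. Thus $\ell(M)=0$, $\ell(\Pi)=\frac12$ and $\ell(W)=1$. The following facts are standard.

\begin{lemma}\label{lem:length}
For rank functions $r,r'$, we have
\begin{enumerate}
\item $\ell(r')-\ell(r)=2\int(r'-r)\,d(\mu_r+\mu_{r'})$;
\item $\ell(r\boxdot r')\le\ell(r)+\ell(r')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Let $(X,Y)$ and $(X',Y')$ be independent, with laws $\mu_r$ and $\mu_{r'}$. The events $X<X'$ and $Y<Y'$ both have probability $\frac12$. Hence $\{X<X',Y>Y'\}$ and $\{X>X',Y<Y'\}$ have the same probability. This says $\int r\,d\mu_{r'}=\int r'\,d\mu_r$, which gives the formula.

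(2). To $w\in S_n$ attach the permuton $r_w$ which is uniform on the $n$ cells of its permutation matrix. Then $\ell(r_w)=2\operatorname{inv}(w)/n^2+O(1/n)$. By \cite{HKMRS}, there are $u_n,v_n\in S_n$ with $r_{u_n}\to r$ and $r_{v_n}\to r'$ uniformly. By \cite{T15}, the min-plus product of their rank matrices is the rank matrix of their Demazure product $w_n$. So $r_{w_n}\to r\boxdot r'$. Now $\operatorname{inv}(w_n)\le\operatorname{inv}(u_n)+\operatorname{inv}(v_n)$, and $\ell$ is continuous by (1).
\end{proof}

\begin{definition}\label{def:geodesic}
A \emph{one-parameter submonoid} is a family of rank functions $(r_t)_{t\ge0}$ with $r_0=M$ and $r_{s+t}=r_s\boxdot r_t$. A continuous path $(r_t)$ is a \emph{geodesic} if there are rank functions $r_{s,t}$, for $s\le t$, such that
\[
r_t=r_s\boxdot r_{s,t},\qquad \ell(r_t)=\ell(r_s)+\ell(r_{s,t}),\qquad r_{s,t}\boxdot r_{t,u}=r_{s,u}.
\]
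\end{definition}

A one-parameter submonoid containing $\Pi$ can always be rescaled so that $r_1=\Pi$.

\section{Permutons attached to a flux}\label{sec:flux}
In this section, $f_\tau(z,p)$ is a family of fluxes, jointly continuous in $(\tau,z,p)$, with $\tau$ in a compact interval. Note that every flux is nonnegative.

\subsection{The construction}
Put
\[
L_\tau(z,v)=\max_{p\in I}\bigl(f_\tau(z,p)-pv\bigr)=v_-+\lambda_\tau(z,v).
\]
The function $\lambda_\tau$ defined by this equation is continuous, bounded and nonnegative. It vanishes for $z\in\{0,1\}$. It tends to $0$ uniformly as $|v|\to\infty$, because $f_\tau$ vanishes for $p\in\{0,1\}$. Moreover, $L_\tau(z,v)$ is convex in $v$, and is uniformly continuous in $(\tau,z)$, uniformly in $v$.

The \emph{action} of a Lipschitz path $\gamma:[s,t]\to I$ is $\calS(\gamma)=\int_s^tL_\tau(\gamma,\dot\gamma)\,d\tau$. For $s<t$, let $r^f_{s,t}(x,y)$ be the infimum of the action over paths from $x$ to $y$, and put $r^f_{t,t}=M$. If $f$ does not depend on $\tau$, then $r^f_{s,t}=r^f_{t-s}$ in the notation of \eqref{eq:intro}.

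\begin{lemma}\label{lem:cocycle}
Each $r^f_{s,t}$ is a rank function. We have $r^f_{s,t}\boxdot r^f_{t,u}=r^f_{s,u}$, and $r^f_{s,t}$ is Lipschitz in $t$.
\end{lemma}
\begin{proof}
Since $L_\tau\ge v_-$, we have $r^f_{s,t}\ge M$. A path which runs quickly to $0$, waits there, and then runs quickly to $y$ has action arbitrarily close to $x$. Waiting at $1$ instead gives $1-y$. Hence $r^f_{s,t}\le W$, and the boundary values are correct.

If $x\le x'$ and $y\le y'$, a path from $x$ to $y'$ meets any path from $x'$ to $y$ at some time. Exchanging their tails proves \eqref{eq:monge}. The product formula follows by cutting and concatenating paths. Finally, waiting at the endpoint shows that $r^f_{s,t+\ep}\le r^f_{s,t}+\ep\max f$, while $r^f_{s,t+\ep}\ge r^f_{s,t}$ by \eqref{eq:basic}.
\end{proof}

\subsection{Behaviour for short times}
For any rank function $r$, define
\begin{equation}\label{eq:g}
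g_r(x,p)=\min_{y\in I}\bigl(r(x,y)+p(y-x)\bigr),\qquad
\tg_r(y,p)=\min_{x\in I}\bigl(r(x,y)+p(y-x)\bigr).
\end{equation}
Both functions are nonnegative on $I^2$ and concave in $p$.

\begin{lemma}\label{lem:short}
Fix $s$ and let $r=r^f_{s,s+\ep}$. As $\ep\to0^+$, the following hold uniformly on $I^2$.
\begin{enumerate}
\item With $v=(y-x)/\ep$, we have $r(x,y)=\ep L_s(x,v)+o(\ep)=\ep L_s(y,v)+o(\ep)$.
\item Both $g_r/\ep$ and $\tg_r/\ep$ converge to $f_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Given $\kappa>0$, choose $v_0$ so that $\lambda_\tau\le\kappa$ for $|v|\ge v_0$. If $|v|\ge v_0$, the straight path shows that $r(x,y)$ lies between $\ep v_-$ and $\ep(v_-+\kappa)$. So do $\ep L_s(x,v)$ and $\ep L_s(y,v)$.

If $|v|\le v_0$, the straight path has action $\ep L_s(x,v)+o(\ep)=O(\ep)$. Any path with action $O(\ep)$ has $\int\dot\gamma_-=O(\ep)$. As $y-x=O(\ep)$, it stays within $O(\ep)$ of $x$. By uniform continuity and Jensen's inequality, its action is at least $\ep L_s(x,v)-o(\ep)$. In this range we also have $L_s(x,v)-L_s(y,v)=o(1)$.

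(2). By (1), $g_r(x,p)/\ep$ equals, up to $o(1)$, the minimum of $L_s(x,v)+pv$ over those $v$ with $x+\ep v\in I$. This minimum is at least $f_s(x,p)$. By Legendre duality and Dini's theorem, the minimum over $|v|\le v_0$ tends to $f_s(x,p)$ uniformly as $v_0\to\infty$. All such $v$ are allowed unless $x$ is within $\ep v_0$ of $\{0,1\}$. In that case $v=0$ gives the value $\max_{p'}f_s(x,p')=o(1)$. The argument for $\tg_r$ is the same.
\end{proof}

\subsection{An estimate of the length}
\begin{prop}\label{prop:length}
We have $\ell(r^f_{s,t})\le4\int_s^t\bigl(\iint f_\tau\bigr)d\tau$.
\end{prop}
\begin{proof}
We show that, for every $s$,
\begin{equation}\label{eq:rate}
\ell(r^f_{s,s+\ep})=4\ep\iint f_s+o(\ep).
\end{equation}
This suffices: by Lemmas \ref{lem:length} and \ref{lem:cocycle}, the function $t\mapsto\ell(r^f_{s,t})$ is then continuous, with upper right derivative at most $4\iint f_t$.

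We drop the index $s$. Write $r=r^f_{s,s+\ep}$ and $f'=\partial f/\partial p$, which exists almost everywhere. Concavity and $f(z,0)=0$ give
\begin{equation}\label{eq:Lint}
L(z,v)=\int_0^1(f'(z,p)-v)_+\,dp.
\end{equation}
Let $(X,Y)$ have law $\mu_r$, and put $V=(Y-X)/\ep$. For $v<v'$, let $\psi(u)=(u-v)_+-(u-v')_+$. For $0<z_1<z_2<1$, Fubini's theorem gives
\[
\frac1\ep\int_{z_1}^{z_2}\bigl(r(z,z+\ep v)-r(z,z+\ep v')\bigr)dz
=\bbE\bigl[\mathbf 1_{[z_1,z_2]}(Y)\,\psi(V)\bigr]+O(\ep).
\]
Indeed, the set of $z\ge X$ with $Y-\ep v'<z\le Y-\ep v$ has length $\ep\psi(V)$ and lies within $O(\ep)$ of $Y$. By Lemma \ref{lem:short} and \eqref{eq:Lint}, the left side tends to $\int_{z_1}^{z_2}\int_0^1\psi(f')\,dp\,dz$. Therefore $(Y,V)$ converges in law to $(z,f'(z,p))$, with $(z,p)$ uniform on $I^2$. In particular, $\bbE\lambda(Y,V)\to\iint\lambda(z,f')$.

Since $\bbE V=0$ and $\iint f'=0$, we also have
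\[
\bbE V_-=\bbE V_+=\frac1\ep\int_0^1r(z,z)\,dz\longrightarrow\int_0^1L(z,0)\,dz=\iint(f')_+=\iint(f')_-.
\]
Adding the two limits and integrating by parts in $p$, we get
\[
\bbE L(Y,V)\longrightarrow\iint L(z,f')=\iint(f-pf')=2\iint f.
\]
By Lemma \ref{lem:short}, $\ell(r)=2\bbE\,r(X,Y)=2\ep\,\bbE L(Y,V)+o(\ep)$. This proves \eqref{eq:rate}.
\end{proof}

\section{The quarter turn}\label{sec:turn}
In this section, $f$ is a flux independent of time with $f\circ R=f$. It is then concave in each variable. For $0\le c\le\max f$, put
\[
K_c=\{f\ge c\},\qquad \delta(c)=c-\frac{1-|K_c|}{4},\qquad F(z)=\max_pf(z,p).
\]
The projection of $K_c$ to either axis is $J_c=\{F\ge c\}$.

\subsection{The level sets}
The first lemma uses the four-point configuration of Tartar \cite{Tar93}.

\begin{lemma}\label{lem:interval}
The set $J_c$ is a closed interval with center $\frac12$.
\end{lemma}
\begin{proof}
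Use coordinates centered at $(\frac12,\frac12)$. The $R$-orbit of a point of $K_c$ contains a point $(\alpha,\beta)$ with $\alpha\ge|\beta|$. By central symmetry, it is enough to show that $[0,\alpha]\subset J_c$. If $\beta=0$, the segment from $(-\alpha,0)$ to $(\alpha,0)$ lies in $K_c$. Otherwise, $(-|\beta|,\beta)$ and $(|\beta|,\beta)$ are distinct points of one $R$-orbit, so $f$ takes the same value $k$ at both. Concavity gives $k\ge f(\alpha,\beta)\ge c$. Hence the segment from $(-|\beta|,\beta)$ to $(\alpha,\beta)$ lies in $K_c$.
\end{proof}

Fix $c$, and write $K=K_c$ and $J=J_c=[a,1-a]$. For $z,p\in J$, denote the vertical and horizontal sections of $K$ by $[p^-(z),p^+(z)]$ and $[z^-(p),z^+(p)]$. Invariance under $R$ gives
\begin{equation}\label{eq:sections}
z^\pm(p)=p^\pm(1-p).
\end{equation}
A point of $J^2\setminus K$ is either below or above $K$ in its column, and either to the left or to the right of $K$ in its row. This divides $J^2\setminus K$ into four sets $\Omega_{sw},\Omega_{se},\Omega_{ne},\Omega_{nw}$, where $\Omega_{sw}$ consists of the points below and to the left. They are permuted cyclically by $R$. If $\sigma$ is their common area, then
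\begin{equation}\label{eq:sigma}
\frac{1-|K|}4=\sigma+a(1-a).
\end{equation}
Choose $b$ with $(a,b)\in K$. Then $(1-b,a)$ and $(1-a,1-b)$ also lie in $K$.

\begin{lemma}\label{lem:monotone}
The function $p^-$ is nonincreasing on $[a,1-b]$ and nondecreasing on $[1-b,1-a]$. Consequently,
\[
\Omega_{sw}=\{(z,p)\in J^2\mid z\le1-b,\ p<p^-(z)\}.
\]
This is a lower set in $J^2$ for the product order, and $\Omega_{ne}=R^2\Omega_{sw}$ is an upper set.
\end{lemma}
\begin{proof}
Suppose that $z_1<z_2<z_3$ and $p^-(z_1),p^-(z_3)<q<p^-(z_2)$. The part of $K$ over $[z_1,z_2]$ is compact and has nonempty connected fibers, so it is connected. Hence it contains a point of height $q$. The same holds over $[z_2,z_3]$. Since horizontal sections are intervals, $(z_2,q)\in K$, a contradiction. Thus $p^-$ is quasi-convex, and it takes its minimum value $a$ at $1-b$.

Now let $z\le1-b$ and $p<p^-(z)$. Then $p<p^-(z')$ for all $z'\le z$, so $(z,p)$ is to the left of $K$. In the same way, a point below $K$ with $z\ge1-b$ is to the right of $K$.
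\end{proof}

For $(x,q)\in J^2$, define
\[
E_c^\pm(x,q)=-\int_x^{1-a}p^-(z)\,dz+\int_{1-q}^{1-a}p^\pm(z)\,dz-xq+\frac{1-|K|}4.
\]

\begin{lemma}\label{lem:area}
Let $(x,q)\in J^2$.
\begin{enumerate}
\item If $q=p^-(x)$ and $x=z^-(q)$, then $E_c^-(x,q)\ge0$.
\item If $(x,q)\notin\Omega_{sw}\cup\Omega_{ne}$, then $E_c^+(x,q)\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:sections} and \eqref{eq:sigma},
\begin{align*}
E_c^\pm(x,q)&=\sigma-\int_x^{1-a}(p^-(z)-a)\,dz+\int_a^q(z^\pm(p)-x)\,dp\\
&=|\Omega_{se}\cap\{z<x\}|-|\Omega_{sw}\cap\{z>x\}|+\int_a^q(z^\pm(p)-x)\,dp.
\end{align*}
Let $Q_{sw},Q_{se},Q_{ne},Q_{nw}$ be the four open quadrants at $(x,q)$, intersected with $J^2$.

(1). The last integral equals $|(\Omega_{sw}\cup\Omega_{nw})\cap\{p<q\}|-|Q_{sw}|$. Therefore
\begin{equation}\label{eq:Eminus}
E_c^-(x,q)\ge-|\Omega_{sw}\cap Q_{ne}|-|Q_{sw}\setminus\Omega_{sw}|.
\end{equation}
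We claim that $x\le1-b$. If not, Lemma \ref{lem:monotone} gives $q=p^-(x)\le p^-(1-a)\le1-b$. Recall that $x=p^-(1-q)$. If $q\le b$, then $x\le p^-(1-a)\le1-b$. If $q>b$, then $x\le p^-(a)\le b<q\le1-b$. Both are contradictions.

It follows that $p^-\ge q$ on $[a,x]$ and $p^-\le q$ on $[x,1-b]$. By Lemma \ref{lem:monotone}, both sets in \eqref{eq:Eminus} are empty.

(2). Now the last integral equals $|Q_{se}|-|(\Omega_{se}\cup\Omega_{ne})\cap\{p<q\}|$. Therefore
\[
E_c^+(x,q)\ge|Q_{se}\setminus\Omega_{se}|-|\Omega_{sw}\cap\{z>x\}|-|\Omega_{ne}\cap\{p<q\}|.
\]
The point $(x,q)$ lies neither in the lower set $\Omega_{sw}$ nor in the upper set $\Omega_{ne}$. So the last two sets are disjoint subsets of $Q_{se}\setminus\Omega_{se}$.
\end{proof}

\subsection{Reaching the uniform permuton}
Let $\gamma:[0,1]\to J_c$ be a Lipschitz path from $x$ to $y$, and put $q=1-y$. For either sign, we have $L(z,v)\ge c-p^\pm(z)v$ for $z\in J_c$. Integrating this with $p^-$ gives
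\begin{equation}\label{eq:cal1}
\calS(\gamma)\ge c-\int_x^yp^-(z)\,dz=\Pi(x,y)+\delta(c)+E_c^-(x,q).
\end{equation}
If $\gamma$ visits $z_0$, we may use $p^-$ before the visit and $p^+$ after it. This gives
\begin{equation}\label{eq:cal2}
\calS(\gamma)\ge\Pi(x,y)+\delta(c)+E_c^+(x,q)-|K_c\cap\{z\ge z_0\}|.
\end{equation}

\begin{prop}\label{prop:suff}
If $|\{f\ge c\}|=1-4c$ for $0\le c\le\frac14$, then $r_1^f=\Pi$.
\end{prop}
\begin{proof}
The hypothesis implies that $\max f=\frac14$, $\delta=0$ and $\iint f=\frac18$, and that each set $\{f=c\}$ has area zero.

We first prove that $\calS(\gamma)\ge\Pi(x,y)$ for every path $\gamma:[0,1]\to I$ from $x$ to $y$. Let $q=1-y$ and $c=\min_\tau F(\gamma(\tau))$, so that $\gamma$ lies in $J_c$. From $f\circ R^2=f$ we get $L(1-z,-v)=L(z,v)+v$. Hence replacing $\gamma$ by $1-\gamma$ preserves $c$ and $\calS(\gamma)-\Pi(x,y)$, and replaces $(x,q)$ by $R^2(x,q)$. There are two cases, according to the position of $(x,q)$ relative to $K_c$.

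\noindent(1). {\it Case $(x,q)\in\Omega_{sw}\cup\Omega_{ne}$:}

By symmetry, assume that $(x,q)\in\Omega_{sw}$. Let $c'=f(x,q)<c$. The function $f$ exceeds $c'$ somewhere above $(x,q)$ in its column, and somewhere to the right in its row. By concavity, $f<c'$ at all points below it in its column, and at all points to the left in its row. So Lemma \ref{lem:area}(1) applies to $K_{c'}$. Since $J_c\subset J_{c'}$, the inequality follows from \eqref{eq:cal1} at level $c'$.

\noindent(2). {\it Case $(x,q)\notin\Omega_{sw}\cup\Omega_{ne}$:}

By symmetry, assume that $\gamma$ visits a point $z_0\ge\frac12$ with $F(z_0)=c$. By Lemma \ref{lem:interval}, $F\le c$ on $[z_0,1]$. Hence $K_c\cap\{z\ge z_0\}$ lies in $\{f=c\}$ and has area zero. The inequality follows from \eqref{eq:cal2} and Lemma \ref{lem:area}(2).

We have shown that $r_1^f\ge\Pi$. By Lemma \ref{lem:length}(1) and Proposition \ref{prop:length},
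\[
2\iint(r_1^f-\Pi)\le\ell(r_1^f)-\ell(\Pi)\le4\iint f-\tfrac12=0.
\]
As both functions are continuous, $r_1^f=\Pi$.
\end{proof}

\section{The classification}\label{sec:class}
In this section we prove that the construction above gives every submonoid through $\Pi$.

\begin{theorem}\label{thm:main}
The map $f\mapsto(r_t^f)_{t\ge0}$ is a bijection from the set of fluxes satisfying
\begin{equation}\label{eq:conditions}
f\circ R=f,\qquad|\{f\ge c\}|=1-4c\quad(0\le c\le\tfrac14)
\end{equation}
onto the set of one-parameter submonoids with $r_1=\Pi$. Its inverse is given by the uniform limit
\begin{equation}\label{eq:inverse}
f(x,p)=\lim_{t\to0^+}\frac{r_{1+t}(x,1-p)-xp}{t}.
\end{equation}
Moreover, $(r_t)_{0\le t\le2}$ is a geodesic from $M$ to $W$, with $\ell(r_t)=t/2$.
\end{theorem}

\subsection{Existence of a generator}
Let $(r_t)$ be any one-parameter submonoid with $r_1=\Pi$. Write $g_t$ and $\tg_t$ for the functions \eqref{eq:g} attached to $r_t$. Computing $r_{1+t}$ first as $r_t\boxdot\Pi$ and then as $\Pi\boxdot r_t$, we find
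\begin{equation}\label{eq:commute}
g_t(x,p)=r_{1+t}(x,1-p)-xp=\tg_t(1-p,x).
\end{equation}
Thus $g_t=\tg_t\circ R$. In particular, both functions are concave in each variable.

\begin{lemma}\label{lem:compact}
For each integer $N\ge1$, the functions $Ng_{1/N}$ and $N\tg_{1/N}$ are at most $24\sqrt d$, where $d$ is the distance to $\partial I^2$. They form an equicontinuous family on $I^2$.
\end{lemma}
\begin{proof}
Let $g=g_{1/N}$ and $0<x\le\frac12$. The $N$-th power of $r_{1/N}$ is $\Pi$, so there are points $x=z_0,z_1,\dots,z_N=x$ with
\[
\sum_{i=0}^{N-1}r_{1/N}(z_i,z_{i+1})=x(1-x).
\]
Since $r_{1/N}\ge M$, the total descent of this closed chain is at most $x(1-x)$. Hence $x^2\le z_i\le2x-x^2\le\frac34$ for all $i$. By \eqref{eq:g}, we also have $\sum_{i<N}g(z_i,\frac12)\le x$. So $g(z_i,\frac12)\le x/N$ for some $i$. Concavity and nonnegativity give
\[
g(x^2,p)\le2g(x^2,\tfrac12)\le8g(z_i,\tfrac12)\le8x/N.
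\]
Thus $Ng(z,p)\le8\sqrt z$ for $z\le\frac14$. Starting the chain at $1-x$ gives $Ng(z,p)\le8\sqrt{1-z}$ for $z\ge\frac34$. In between, concavity gives $Ng(z,p)\le3Ng(\frac14,p)\le12$. So $Ng(z,p)\le24\sqrt{\min(z,1-z)}$ everywhere.

The same argument applies to $\tg_{1/N}$. By \eqref{eq:commute}, we then get the corresponding bounds in terms of $p$. Finally, uniformly bounded separately concave functions are uniformly Lipschitz on compact subsets of the open square. Together with the bound near the boundary, this gives equicontinuity.
\end{proof}

\begin{prop}\label{prop:generator}
There is a flux $f$ such that $r_t=r_t^f$ for all $t\ge0$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:compact}, $Ng_{1/N}$ converges uniformly to a flux $f$ along a subsequence. We take $N$ in this subsequence, and write $r,g,\tg$ for $r_{1/N},g_{1/N},\tg_{1/N}$. We claim that, uniformly on $I^2$,
\begin{equation}\label{eq:claim}
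Nr(x,y)=L(x,N(y-x))+o(1).
\end{equation}
The lower bound holds because $r(x,y)\ge g(x,p)-p(y-x)$ for all $p$.

For the upper bound, fix $(x,y)$. The convex envelope of $r(x,\cdot)$ has a supporting line at $y$ of slope $-p$, for some $p\in I$. This line touches the graph of $r(x,\cdot)$ at points $y_-\le y\le y_+$. The function $h(x',y')=r(x',y')+p(y'-x')$ satisfies \eqref{eq:monge}, and $h(x,y_\pm)=g(x,p)$. Choose $x'$ with $h(x',y)=\tg(y,p)$. Put $y'=y_+$ if $x'\ge x$, and $y'=y_-$ otherwise. In both cases \eqref{eq:monge} gives
\[
h(x,y)\le h(x,y')+h(x',y)-h(x',y')\le g(x,p)+\tg(y,p)-\tg(y',p).
\]
Hence
\[
Nr(x,y)\le L(x,N(y-x))+\|Ng-f\|+N|\tg(y,p)-\tg(y',p)|.
\]
Fix $\kappa>0$. If $\min(p,1-p)\le\kappa$, the last term is at most $24\sqrt\kappa$. Otherwise, $r\ge M$ gives $\kappa|y_\pm-x|\le h(x,y_\pm)\le24/N$. Then $|y-y'|\le48/(\kappa N)$, and the last term tends to $0$ by equicontinuity. This proves \eqref{eq:claim}.

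By Lemma \ref{lem:short}(1), $\|r_{1/N}-r^f_{1/N}\|=o(1/N)$. So \eqref{eq:basic} gives $\|r_{k/N}-r^f_{k/N}\|\to0$ whenever $k/N$ stays bounded. Since $r_t$ is nondecreasing in $t$ and $r_t^f$ is continuous in $t$, we conclude that $r_t=r_t^f$.
\end{proof}

\subsection{The area condition}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:cocycle} and Proposition \ref{prop:suff}, a flux satisfying \eqref{eq:conditions} gives a submonoid with $r_1^f=\Pi$.

Conversely, let $(r_t)$ be a submonoid with $r_1=\Pi$. By Proposition \ref{prop:generator}, $r_t=r_t^f$ for some flux $f$. For any such $f$, Lemma \ref{lem:short}(2) and \eqref{eq:commute} give both \eqref{eq:inverse} and $f\circ R=f$. In particular, $f$ is unique. It remains to compute the areas $|K_c|$.

Let $0<c\le\max f$. Let $(x,q)$ be the lowest of the leftmost points of $K_c$, and put $y=1-q$. This point satisfies the hypothesis of Lemma \ref{lem:area}(1). Take $0<c'<c$. By \eqref{eq:inverse}, there is $t>0$ such that
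\[
\eta:=r_{1+t}(x,y)-\Pi(x,y)-tc'>0.
\]
Suppose that a path $\gamma:[0,1]\to I$ from $x$ to $y$ visits a point $z\notin J_{c'}$. Inserting a pause of duration $t$ at $z$ adds $tL(z,0)=tF(z)<tc'$ to its action. Hence $\calS(\gamma)\ge\Pi(x,y)+\eta$. So the infimum $r_1(x,y)=\Pi(x,y)$ is approached by paths in $J_{c'}$, and \eqref{eq:cal1} gives
\[
\Pi(x,y)\ge c'-\int_x^yp^-_{c'}(z)\,dz,
\]
where the subscript records the level. As $c'$ increases to $c$, the functions $p^-_{c'}$ increase to $p^-_c$ on $J_c$. Thus $0\ge\delta(c)+E_c^-(x,q)\ge\delta(c)$, that is, $|K_c|\le1-4c$. In particular, $\max f\le\frac14$.

Using Proposition \ref{prop:length}, we obtain
\[
\tfrac12=\ell(r_1)\le4\iint f=4\int_0^{1/4}|\{f\ge c\}|\,dc\le4\int_0^{1/4}(1-4c)\,dc=\tfrac12.
\]
So $|\{f\ge c\}|=1-4c$ for almost all $c\in[0,\frac14]$, and then for all of them by monotonicity.

Finally, $\ell(r_t)\le t/2$ by Proposition \ref{prop:length}, and $r_2=\Pi\boxdot\Pi=W$. For $t\le2$, the inequality $1\le\ell(r_t)+\ell(r_{2-t})$ forces $\ell(r_t)=t/2$. Hence the increments $r_{s,t}=r_{t-s}$ satisfy Definition \ref{def:geodesic}.
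\end{proof}

\subsection{Examples and comments}\label{sec:examples}
\begin{example}\label{ex:gauss}
Let $\Phi$ be the standard normal distribution function, and put
\[
\varphi(z)=e^{-\Phi^{-1}(z)^2/2},\qquad f_G(z,p)=\tfrac14\varphi(z)\varphi(p).
\]
Since $\varphi''=-2\pi/\varphi$, this is a flux. It satisfies \eqref{eq:conditions}, because half the squared norm of a standard planar Gaussian vector is exponentially distributed.

This is the flux of the Gaussian submonoid of \cite{PT}. Indeed, the Gaussian copula of length $t/2$ has correlation $\cos(\pi t/2)$. The derivative of the copula with respect to the correlation, at correlation $0$, is $\varphi(x)\varphi(y)/2\pi$. So \eqref{eq:inverse} gives $f_G$.
\end{example}

\begin{example}
Let $f(z,p)=\min\{z(1-z),p(1-p)\}$. This is an $R$-invariant flux, and $K_c$ is the centered square of side $\sqrt{1-4c}$. Hence $(r_t^f)$ is a one-parameter submonoid through $\Pi$. Since $f\ne f_G$, it is not the Gaussian one. This answers the first question of \cite{PT}.
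\end{example}

\begin{example}
Let $H$ be a smooth $R$-invariant function with compact support in the open square. Its Hamiltonian flow $\phi_\ep$ preserves area and commutes with $R$, so $f_G\circ\phi_\ep$ satisfies \eqref{eq:conditions}. It is a flux for small $\ep$, because $\partial_p^2f_G$ is negative on the support of $H$. Now take $k$ such functions $H$, with disjoint supports and nonzero Poisson brackets with $f_G$. We obtain a $k$-parameter family of distinct submonoids through $\Pi$, for any $k$.
\end{example}

\begin{corollary}
The only flux of the form $\alpha(z)\beta(p)$ satisfying \eqref{eq:conditions} is $f_G$.
\end{corollary}
\begin{proof}
Write $4f=\alpha(z)\beta(p)$, with $\alpha,\beta\ge0$ of maximum $1$. Invariance under $R$ gives $\beta=\alpha$ and $\alpha(1-z)=\alpha(z)$. Since $4f$ is uniformly distributed on $I$, we have $\int_0^1\alpha^n=(1+n)^{-1/2}$ for all integers $n\ge0$. These moments determine the distribution of $\alpha$. A continuous concave function symmetric about $\frac12$ is determined by its distribution, so $\alpha=\varphi$.
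\end{proof}

\section{Relations with the Mallows permutons}\label{sec:mallows}
In this section we compute the flux of the Mallows path, and deduce that this path is a geodesic.

\subsection{The Mallows flux}
Give $w\in S_n$ probability proportional to $e^{\tau\operatorname{inv}(w)/n}$. By \cite{S09}, the limit as $n\to\infty$ is the permuton with rank function $m_\tau=x-C_\tau$, where
\[
C_\tau(x,y)=\frac1\tau\log\Bigl(1+\frac{\xi\eta}{\beta}\Bigr),\qquad
\xi=e^{\tau x}-1,\quad\eta=e^{\tau y}-1,\quad\beta=e^\tau-1.
\]
This is the Frank copula. It is smooth on $\bbR\times I^2$, and its density $\partial_x\partial_yC_\tau$ is positive. We have $m_0=\Pi$, and the limits at the two ends are $m_{-\infty}=M$ and $m_{+\infty}=W$. Near $\tau=0$,
\begin{equation}\label{eq:taylor}
m_\tau(x,y)=\Pi(x,y)+\frac\tau2\,x(1-x)y(1-y)+O(\tau^2).
\end{equation}

For fixed $\tau$ and $y$, the map $x\mapsto p=\partial_yC_\tau(x,y)$ is a diffeomorphism of $I$. So there is a unique function $f_\tau(y,p)$, smooth in all three variables, such that
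\begin{equation}\label{eq:HJ}
\partial_\tau m_\tau(x,y)=f_\tau(y,p),\qquad p=-\partial_ym_\tau(x,y).
\end{equation}

\begin{lemma}\label{lem:concave}
For every $\tau\in\bbR$, the function $f_\tau$ is a flux.
\end{lemma}
\begin{proof}
It vanishes on $\partial I^2$, since $m_\tau$ does not depend on $\tau$ there. By continuity, it is enough to prove concavity for $\tau\ne0$. We have $p=\xi e^{\tau y}/(\beta+\xi\eta)$, and hence
\[
U:=e^{-\tau C_\tau}=1-p+pe^{-\tau y},\qquad
V:=e^{\tau(x-C_\tau)}=1-p+pe^{\tau(1-y)}.
\]
Moreover, $u:=\partial_xC_\tau=\eta V/\beta$. Differentiating the formula for $\tau C_\tau$ gives
\[
C_\tau+\tau\partial_\tau C_\tau=xu+yp-(1-U)e^\tau/\beta.
\]
Since $\tau C_\tau=-\log U$ and $\tau x=\log(V/U)$, it follows that
\[
\tau^2f_\tau(y,p)=-\log U-\frac\eta\beta\,V\log\frac VU+(\text{an affine function of }p).
\]
Both $U$ and $V$ are affine in $p$, with $\partial_pU=-\eta e^{-\tau y}$ and $U\partial_pV-V\partial_pU=\beta e^{-\tau y}$. Therefore
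\[
\tau^2\,\partial_p^2f_\tau=\frac{e^{-2\tau y}}{U^2}\Bigl(\eta^2-\frac{\eta\beta}{V}\Bigr)
=-\frac{e^{-2\tau y}\,\eta\beta\,(1-u)}{U^2V}.
\]
This is nonpositive, because $\eta\beta\ge0$ and $u=\partial_xC_\tau\le1$.
\end{proof}

\subsection{The geodesic property}
\begin{theorem}\label{thm:mallows}
With the notation above, the following hold.
\begin{enumerate}
\item The path $(m_\tau)_{-\infty\le\tau\le+\infty}$ is a geodesic. For finite $s\le t$, its increments can be taken to be $r^f_{s,t}$, with $f_\tau$ defined by \eqref{eq:HJ}.
\item No one-parameter submonoid containing $\Pi$ consists of Mallows permutons.
\end{enumerate}
\end{theorem}
\begin{proof}
(1). Fix $x$, and put $p(\tau,y)=-\partial_ym_\tau(x,y)$. Along any Lipschitz path, \eqref{eq:HJ} gives
\[
\frac{d}{d\tau}m_\tau(x,\gamma)=f_\tau(\gamma,p(\tau,\gamma))-p(\tau,\gamma)\dot\gamma\le L_\tau(\gamma,\dot\gamma).
\]
By Lemma \ref{lem:concave}, equality holds if $\dot\gamma=\partial_pf_\tau(\gamma,p(\tau,\gamma))$. This vector field is smooth and vanishes at $0$ and $1$. So it has an integral curve $[s,t]\to I$ ending at any given point. Therefore $m_t=m_s\boxdot r^f_{s,t}$.

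By Lemma \ref{lem:length}(1) and the change of variables $x\mapsto p$,
\[
\frac d{d\tau}\ell(m_\tau)=4\iint\partial_\tau m_\tau\cdot\partial_x\partial_yC_\tau=4\iint f_\tau.
\]
Now Lemma \ref{lem:length}(2) and Proposition \ref{prop:length} give
\[
\ell(m_t)-\ell(m_s)\le\ell(r^f_{s,t})\le4\int_s^t\Bigl(\iint f_\tau\Bigr)d\tau=\ell(m_t)-\ell(m_s).
\]
Together with Lemma \ref{lem:cocycle}, this verifies Definition \ref{def:geodesic} at finite times.

At the ends, put $r_{-\infty,t}=m_t$ and $r_{+\infty,+\infty}=M$. For finite $s$, let $r_{s,+\infty}$ be the increasing limit of $r^f_{s,t}$ as $t\to\infty$. This limit is uniform, since rank functions are $1$-Lipschitz in each variable. All three identities pass to the limit by continuity of $\boxdot$ and $\ell$.

(2). Suppose that $(r_t)$ is such a submonoid, normalized by $r_1=\Pi$, and write $r_{1+t}=m_{\tau(t)}$. By Theorem \ref{thm:main}, $r_{1+t}\to\Pi$ as $t\to0^+$. The path $m_\tau$ is continuous on $[-\infty,+\infty]$ and equals $\Pi$ only at $\tau=0$, so $\tau(t)\to0$. By \eqref{eq:inverse} and \eqref{eq:taylor}, the flux of the submonoid is
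\[
f(z,p)=k\,z(1-z)p(1-p)
\]
for some $k>0$. For $0<c<k$, this gives
\[
|\{f<c\}|\ge|\{zp<c/k\}|=\frac ck\Bigl(1+\log\frac kc\Bigr).
\]
The right side exceeds $4c$ for small $c$, which contradicts \eqref{eq:conditions}.
\end{proof}

\end{document}
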